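\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sig}{\sigma_{\tilde\chi^0_1-p}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\MS}{M_{SUSY}}
\newcommand{\MG}{M_{GUT}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Direct detection of Higgsino dark matter in orbifold scenarios with a stable vacuum}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study neutralino dark matter in the dilaton limit of heterotic orbifolds with an anomalous $U(1)$. The charges are family independent and allow a renormalizable top Yukawa coupling, and the $\mu$ term comes from the K\"ahler potential. For a light Higgsino, electroweak breaking and vacuum stability leave only two values for the charge of $H_uH_d$. The relic density and the Higgs mass then bound the neutralino-proton cross section on both sides. At leading order it lies between $2\times10^{-12}$ and $1.1\times10^{-11}$~pb, below the LZ limit and around the onset of the neutrino fog. For one of the two values we construct models satisfying the Green-Schwarz conditions. We prove that their realistic vacuum is the absolute minimum of the renormalization-group improved tree-level potential, with all 49 complex scalars of the MSSM free to vary.
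\end{abstract}

\section{Introduction}

The LZ experiment limits the spin-independent cross section of a heavy dark matter particle of mass $m$ to about $3\times10^{-11}\,(m/{\rm TeV})$~pb \cite{lz,martin}. One supersymmetric (SUSY) candidate which survives is a nearly pure Higgsino, whose thermal abundance is correct for a mass of $1.1$~TeV. Its tree-level cross section is controlled by the gaugino masses. In the general minimal supersymmetric standard model (MSSM) these are free, and so the cross section has no lower bound \cite{martin}. A prediction requires a theory of the soft terms.

Heterotic orbifolds provide one \cite{bim}. Their simplest limit, dilaton domination, suffers from charge and colour breaking minima \cite{clm,clm2}. Ibarra showed that the D-term of an anomalous $U(1)$ can lift the dangerous directions \cite{ibarra}. Cerde\~no, Kobayashi and Mu\~noz \cite{ckm} found that it can also reduce $\mu$ and the heavy Higgs masses. They obtained examples with $\sig\gtrsim10^{-7}$~pb which respect the unbounded from below (UFB) constraints.

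That result needs to be revisited for three reasons. First, such cross sections are now excluded by about four orders of magnitude. The thermal Higgsino benchmark later found in the heterotic MiniLandscape \cite{mini} is excluded as well. Second, the examples with a large cross section have a charged $H_u$ and neutral squarks, so the top Yukawa coupling is forbidden at the renormalizable level. Third, stability was tested along selected directions. This is the usual practice: the analytic conditions of Ref.~\cite{clm} come from a classification of the dangerous directions, and numerical studies vary subsets of the fields \cite{hollik}.

Here we address the three points together. We treat all family-independent charges compatible with a large top Yukawa coupling, and we compute the $B$ term instead of leaving it free. This turns the cross section into a prediction, within a factor of six at leading order. We also give explicit models whose stability we prove without selecting any direction. We are not aware of an earlier proof of this kind for a string-motivated model with a realistic spectrum. A necessary ingredient is that some scalar masses-squared are negative at the high scale. Such boundary conditions were considered before \cite{tachyon}, but for sfermions they were discarded in Refs.~\cite{ibarra,ckm}.

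Section~\ref{review} recalls the cross section and defines our stability criterion. Section~\ref{orbifold} gives the soft terms and their running. In Section~\ref{charges} we restrict the charges and obtain the cross section. Section~\ref{stable} contains the explicit models and the proof of stability, and Section~\ref{concl} our conclusions. All results are analytic, and the tables are evaluations of formulae given in the text.

\section{Neutralino-proton cross section and vacuum stability}
\label{review}

We use the sign conventions of Ref.~\cite{primer}, with real parameters and positive gaugino masses. When squarks and heavy Higgses decouple, a Higgsino-like neutralino scatters through the light Higgs. To leading order in $M_Z$ the coupling given in Ref.~\cite{martin} yields
\begin{equation}
\sig=\frac{m_p^4f_N^2M_Z^4}{\pi v^4m_h^4}\,\bigl(1+{\rm sign}(\mu)\sin2\beta\bigr)^2
\left(\frac{c_W^2}{M_2-|\mu|}+\frac{s_W^2}{M_1-|\mu|}\right)^2 .
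\label{sigma}
\end{equation}
We take $v=246.2$~GeV, $m_h=125.1$~GeV, $s_W^2=0.231$ and a nucleon matrix element $f_N=0.30$. Assuming a standard thermal history, $|\mu|=1.1$~TeV. For this mass the LZ limit is $3.3\times10^{-11}$~pb. The neutrino background begins to hamper a discovery at $5.5\times10^{-12}$~pb, and an exclusion at about $1.8\times10^{-12}$~pb \cite{martin}.

Let $V(\phi;Q)$ be the renormalizable tree-level potential of the MSSM with parameters evaluated at the scale $Q$. Here $\phi$ denotes all 49 complex scalars and $|\phi|^2=\sum_\alpha|\phi_\alpha|^2$. We introduce $g_Z^2=g'^2+g_2^2$, the constant $\Delta=-\frac12M_Z^2\cos2\beta$, and
\begin{equation}
\hat m_1^2=m_{H_d}^2+\mu^2-\Delta\ ,\qquad \hat m_2^2=m_{H_u}^2+\mu^2+\Delta\ .
\end{equation}
The realistic minimum, defined at $Q=\MS$, satisfies
\begin{equation}
\hat m_1^2=m_A^2\sin^2\beta\ ,\qquad \hat m_2^2=m_A^2\cos^2\beta\ ,\qquad
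2|B\mu|=m_A^2\sin2\beta\ ,
\label{ewsb}
\end{equation}
and its depth is $V_{\rm real}=-2\Delta^2/g_Z^2$.

Loop corrections are small when $Q$ is close to the larger of $\MS$ and the field-dependent masses, which are a coupling times a field \cite{clm}. We will call the vacuum {\it stable} if
\begin{equation}
V(\phi;Q)\ge V_{\rm real}\quad\mbox{for all $\phi$ and all $Q\in[\MS,\MG]$ with }
Q\le\max(\MS,|\phi|)\ .
\label{crit}
\end{equation}
This contains the usual UFB and charge and colour breaking conditions as special cases.

\section{Orbifold scenarios with an anomalous $U(1)$}
\label{orbifold}

\subsection{Soft terms}

With an overall modulus $T$, the K\"ahler potential is
\begin{equation}
K=-\log(S+S^*-\delta_{GS}V_A)-3\log(T+T^*)+\sum_\alpha(T+T^*)^{n_\alpha}e^{q_\alpha V_A}|\phi_\alpha|^2\ .
\end{equation}
As in Ref.~\cite{ckm}, one singlet $C$ cancels the Fayet-Iliopoulos term. We define $p_\alpha=-q_\alpha/q_C$ and integrate out the heavy vector multiplet, following Refs.~\cite{adm,scrucca}. To leading order in $\delta_{GS}$, the equation $\partial K/\partial V_A=0$ reads
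\begin{equation}
(T+T^*)^{n_C}e^{q_CV_A}|C|^2=-\frac{\delta_{GS}}{q_C\,(S+S^*)}\ .
\end{equation}
The invariant field $C^{p_\alpha}\phi_\alpha$ then has a K\"ahler metric proportional to $(S+S^*)^{p_\alpha}(T+T^*)^{n_\alpha+p_\alpha n_C}$. In terms of the Goldstino angle $\theta$, the standard supergravity formulae \cite{bim} give $M=\sqrt3\,m_{3/2}\sin\theta$ and
\begin{equation}
m_\alpha^2=m_{3/2}^2\left[1+(n_\alpha+p_\alpha n_C)\cos^2\theta+3p_\alpha\sin^2\theta\right] .
\end{equation}
The expression used in Refs.~\cite{ibarra,ckm} has $6\sin^2\theta-1$ in place of $3\sin^2\theta$. It assumes a hidden superpotential independent of $C$. As explained in Ref.~\cite{scrucca}, gauge invariance does not allow this once the superpotential depends on $S$.

The Yukawa couplings and the operator $H_uH_d$ come with integer powers of $C$,
\begin{align}
N_t&=p_{Q_L}+p_{u_R}+p_{H_u}\ ,& N_b&=p_{Q_L}+p_{d_R}+p_{H_d}\ ,\nonumber\\
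N_\tau&=p_{L_L}+p_{e_R}+p_{H_d}\ ,& N_\mu&=p_{H_u}+p_{H_d}\ .
\end{align}
We take family-independent charges with $N_t=0$. Holomorphy requires $N_b,N_\tau\ge0$. The $\mu$ term arises from $K\supset Z\,C^{N_\mu}H_uH_d+{\rm h.c.}$, with $Z$ independent of $S$ \cite{gm}. For neutral Higgses this mechanism gives $B=2m_{3/2}$ in the dilaton limit \cite{bim}. Each factor $(S+S^*)^{p_\alpha}$ in the metrics adds $-p_\alpha M$ to $A$ and $B$. For $\sin\theta=\pm1$ we thus have
\begin{equation}
m_\alpha^2=c_\alpha M^2\ ,\quad c_\alpha=\tfrac13+p_\alpha\ ,\quad
A_f=-(1+N_f)M\ ,\quad B=-\Bigl(N_\mu-\tfrac{2}{\sqrt3}\sin\theta\Bigr)M\ .
\label{bc}
\end{equation}
The modular weights have dropped out. A simultaneous change of sign of $M$, $A$, $B$ and $\mu$ has no effect, so we take $M>0$. From now on we use units $M=1$ and write $\cA=-A$, $\cB=-B$.

\subsection{Running to low energies}

We use the one-loop renormalization group equations (RGEs), keeping the gauge couplings and the top Yukawa coupling $\lambda_t$. All Yukawa couplings are kept in the potential. Define
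\begin{equation}
s=\frac{\alpha_{GUT}}{2\pi}\log\frac{\MG}{Q}\ ,\qquad r_a=\frac1{1+b_as}\ ,\qquad
x_a=s\,r_a\ ,\qquad h=\frac{\lambda_t^2}{g_{GUT}^2}\ ,
\end{equation}
with $b_a=(33/5,1,-3)$. Then $M_a=r_a$. In terms of $x\equiv x_3$ one has $x_2=x/(1+4x)$ and $x_1=x/(1+9.6x)$.

Let $C_a(\alpha)$ be the Casimirs and $Y_\alpha$ the hypercharges. Let $k_\alpha=1,2,3$ for $Q_{L3}$, $u_{R3}$, $H_u$, and $k_\alpha=0$ otherwise. The RGEs are \cite{primer}
\begin{align}
\frac{d\log h}{ds}&=\tfrac{16}3r_3+3r_2+\tfrac{13}{15}r_1-6h\ ,\qquad
\frac{d\log\mu}{ds}=\tfrac32r_2+\tfrac3{10}r_1-\tfrac32h\ ,\nonumber\\
\frac{dm_\alpha^2}{ds}&=4\sum_aC_a(\alpha)r_a^3-k_\alpha h\,(\Sigma_t+\cA_t^2)
-\tfrac35Y_\alpha r_1{\rm Tr}(Ym^2)\ ,\nonumber\\
\frac{d\cA}{ds}&=\sum_\alpha\Bigl[2\sum_aC_a(\alpha)r_a^2-k_\alpha h\,\cA_t\Bigr]\ .
\end{align}
Here $\Sigma_t=m_{Q_{L3}}^2+m_{u_{R3}}^2+m_{H_u}^2$. The last sum runs over the fields in the coupling, and $\cB$ obeys the same equation.

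Since $N_t=0$, we have $\Sigma_t=\cA_t=1$ at $s=0$ for any charges. In this situation the RGEs have an elementary solution, familiar from mirage mediation \cite{mirage}. Define
\begin{gather}
U=3x_2+\tfrac{13}{15}x_1\ ,\qquad G=\tfrac{16}3x+U\ ,\qquad z=6sh\ ,\qquad J=z(2+G-z)\ ,\nonumber\\
\Gamma_3=\tfrac{16}3x+8x^2\ ,\qquad \Gamma_2=\tfrac32x_2(2-x_2)\ ,\qquad
\Gamma_1=\tfrac65x_1\bigl(2-\tfrac{33}5x_1\bigr)\ .
\end{gather}
Let $\Gamma_\alpha$ be $Y_\alpha^2\Gamma_1$, plus $\Gamma_2$ for doublets, plus $\Gamma_3$ for squarks. Then
\begin{align}
m_\alpha^2&=c_\alpha+\Gamma_\alpha-\tfrac16k_\alpha J-\tfrac1{11}Y_\alpha(1-r_1){\rm Tr}(Yc)\ ,\nonumber\\
\cA_u^{ij}&=1+G-\tfrac16(3+k_{Q_{Li}}+k_{u_{Rj}})z\ ,\nonumber\\
\cA_d^{ij}&=1+N_b+G-\tfrac25x_1-\tfrac16k_{Q_{Li}}z\ ,\nonumber\\
\cA_e^{ij}&=1+N_\tau+3x_2+\tfrac95x_1\ ,\nonumber\\
\cB&=N_\mu-\tfrac2{\sqrt3}\sin\theta+3x_2+\tfrac35x_1-\tfrac12z\ .
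\label{sol}
\end{align}
To check this, note that $\cA_t=1+G-z$ and $\Sigma_t=1+G+s\,dG/ds-J$. The equation for $h$ gives $dz/ds=6h\cA_t$, and hence $dJ/ds=6h(\Sigma_t+\cA_t^2)$, as required. Values of the functions are collected in Table~\ref{functions}.

\begin{table}[t]\begin{center}
\begin{tabular}{|c|cccccc|}\hline
$x$&$x_2$&$x_1$&$U$&$\Gamma_3$&$\Gamma_2$&$\Gamma_1$\\\hline
0.10&0.07143&0.05102&0.25850&0.61333&0.20663&0.10183\\
0.20&0.11111&0.06849&0.39269&1.38667&0.31481&0.12723\\
0.25&0.12500&0.07353&0.43873&1.83333&0.35156&0.13365\\
0.30&0.13636&0.07732&0.47610&2.32000&0.38120&0.13822\\\hline
\end{tabular}\end{center}
\caption{Functions entering (\ref{sol}). All vanish at $x=0$ and increase with $x$. All but $\Gamma_3$ are concave, and $xU$ is convex.}
\label{functions}
\end{table}

As inputs we take $\MS=15$~TeV, $\alpha_{GUT}=1/27.4$ and $s_0\equiv s(\MS)=3/19$, that is, $x=0.3$. These correspond to $\MG\simeq10^{16}$~GeV and $\alpha_a^{-1}(\MS)=(56.0,\,31.7,\,14.4)$. For the top coupling we allow $0.73\lesssim\lambda_t(\MS)\lesssim0.775$, or more precisely
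\begin{equation}
1.10\le z_0\equiv z(s_0)\le1.24\ ,\qquad 3.273\le J(s_0)\le3.517\ .
\label{z0}
\end{equation}

We will need three bounds on the running, valid for any charges:
\begin{equation}
z\le4.2\,x\ ,\qquad z\ge3.2\,x\ \mbox{ for } x\ge\tfrac14\ ,\qquad |\mu(s)|\le1.04\,|\mu(s_0)|\ .
\label{run}
\end{equation}
The ratio $\zeta=z/x=6h/r_3$ satisfies $d\log\zeta/ds=r_3(\zeta_*-\zeta)$, where $\zeta_*=\frac73+(3r_2+\frac{13}{15}r_1)/r_3$ decreases with $s$. One has $\zeta_*(s_0)>3.92$ and $\zeta_*(0.13)>4.2$. Going from $s_0$ down to $0.13$, $\zeta$ therefore stays below $4.134\,e^{1.9\times0.28\times0.028}<4.2$. At smaller $s$ it cannot cross $4.2$, since $d\zeta/ds>0$ at that value. For $x\ge\frac14$, or $s\ge\frac17$, one has $d\log\zeta/ds<7.6$, so $\zeta>3.666\,e^{-7.6\times0.0151}>3.2$. Finally, $d\log\mu/ds\ge1.44-1.05\,r_3$. This is positive for $s\le0.09$ and above $-0.56$ elsewhere, which gives the last bound.

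\section{Allowed charges and the detection cross section}
\label{charges}

Let us assume $|\mu|\le1/5$ at $\MS$. For a thermal Higgsino this means $M\ge5.5$~TeV, roughly the region left open by LZ according to (\ref{sigma}).

In the sum of the Higgs masses the hypercharge term cancels. From (\ref{ewsb}) and (\ref{sol}),
\begin{equation}
m_A^2=a+2\mu^2\ ,\qquad a=N_\mu+1.4982-\tfrac12J(s_0)\ .
\label{ma}
\end{equation}
Thus $N_\mu-0.261<a<N_\mu-0.138$, and $m_A^2>0$ requires $N_\mu\ge1$.

Consider next the D-flat direction $|H_d^0|=|\tilde\tau_L|=|\tilde\tau_R|=\varphi$ \cite{frere}. With $\Sigma_\tau=m_{L_L}^2+m_{e_R}^2+m_{H_d}^2$, the potential at $\varphi=\cA_e/(3\lambda_\tau)$ is
\begin{equation}
V=-\tfrac13\varphi^2\bigl(\cA_e^2-3\Sigma_\tau-3\mu^2\bigr)\ .
\end{equation}
Put $n=1+N_\tau$ and $\gamma=3x_2+\frac95x_1$. Then $\cA_e=n+\gamma$ and $\Sigma_\tau\le n+2\gamma$, so
\begin{equation}
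\cA_e^2-3\Sigma_\tau\ge(n-3)(n+2\gamma)+\gamma^2\ .
\end{equation}
For $n\ge4$ this exceeds $3\mu^2$, which is below $0.13$, at every scale. For $n=3$ it does so whenever $x\ge0.2$, since then $\gamma^2>0.2$. That range extends to $Q\simeq280\,\MS$ and includes $Q\sim\varphi$. In both cases the potential is far below $V_{\rm real}$. Stability therefore requires $N_\tau\le1$.

Finally, give equal values $\varphi$ to $\tilde u_L$, $\tilde c_R$, $\tilde e_L$ and $\tilde\mu_R$. This direction is F- and D-flat \cite{gkm}. Near $\MG$ its potential is $(\frac43+N_\tau-N_\mu)\varphi^2$, so we need $N_\mu\le N_\tau+1$. Combining the three conditions,
\begin{equation}
N_\mu=1\ \mbox{ with }\ N_\tau=0,1\ ,\qquad\mbox{or}\qquad N_\mu=2\ \mbox{ with }\ N_\tau=1\ .
\label{class}
\end{equation}

None of these cases can have all $c_\alpha\ge0$. Otherwise $c_{H_u}+c_{u_R}\le1$ and $c_{H_d}+c_{L_L}\le2$, which imply ${\rm Tr}(Yc)\ge c_{H_u}-6c_{u_R}-6$. Eq.~(\ref{sol}) would then give
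\begin{equation}
m_{H_u}^2(s_0)\le0.977+0.140+0.416-1.636<-0.1\ ,
\end{equation}
in contradiction with $\hat m_2^2>0$. A light Higgsino thus requires negative masses-squared at $\MG$. We will see in Section~\ref{stable} that these can be harmless.

Let us now turn to the cross section. The Higgs mass restricts $\tan\beta$, and this step is an estimate. In the normalization $m_h^2=2\lambda_Hv^2$, standard model running gives $\lambda_H(\MS)\simeq0.066$ \cite{buttazzo}. This must equal $\frac18g_Z^2\cos^22\beta+\delta\lambda_H$, where $\frac18g_Z^2\simeq0.066$. The correction is dominated by stop mixing. By (\ref{sol}), $\cA_t\simeq1.9$ and $m_{Q_{L3}}^2+m_{u_{R3}}^2\simeq3.1$ for any charges. For stop masses within a factor of two of each other, Eq.~(10) of Ref.~\cite{bagnaschi} gives $\delta\lambda_H\simeq0.011$. Allowing an error of $0.005$, or about 2~GeV in $m_h$, we adopt
\begin{equation}
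0.3\le\sin2\beta\le0.5\qquad(3.7\lesssim\tan\beta\lesssim6.5)\ .
\label{tb}
\end{equation}

The last relation in (\ref{ewsb}) reads $\sin2\beta=2|\cB\mu|/(a+2\mu^2)$. For $\theta=\pi/2$ one has $|\cB|<0.32$ if $N_\mu=1$ and $|\cB|<0.76$ if $N_\mu=2$. Either way $\sin2\beta<0.18$, outside (\ref{tb}). We are left with $\theta=3\pi/2$, for which
\begin{equation}
\cB(s_0)=N_\mu+1.6102-\tfrac12z_0\ ,\qquad
|\mu|=\frac{a\sin2\beta}{\cB+\sqrt{\cB^2-2a\sin^22\beta}}\ .
\label{mu}
\end{equation}
The sign of $\mu$ is fixed too. In our conventions $B\mu>0$, and since $B<0$ we have $\mu<0$. The relic density now sets the overall scale, $M=1.1~{\rm TeV}/|\mu|$, and (\ref{sigma}) becomes
\begin{equation}
\sig=5.5\times10^{-10}~{\rm pb}\ (1-\sin2\beta)^2
\left(\frac{0.769\,|\mu|}{0.8636-|\mu|}+\frac{0.231\,|\mu|}{0.4897-|\mu|}\right)^2 .
\label{final}
\end{equation}
The charges enter (\ref{mu}) and (\ref{final}) only through the integer $N_\mu$.

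Implicit differentiation shows that $|\mu|$ decreases with $z_0$, and therefore so does $\sig$. Moreover $\sig$ increases with $\sin2\beta$ in the range (\ref{tb}), because both $|\mu|/\sin2\beta$ and $\sin2\beta\,(1-\sin2\beta)$ do. The extreme values occur at $(z_0,\sin2\beta)=(1.24,0.3)$ and $(1.10,0.5)$, and are shown in Table~\ref{results}. We conclude that, in the ranges (\ref{z0}) and (\ref{tb}), every model with a stable vacuum has
\begin{equation}
2\times10^{-12}~{\rm pb}\ \lesssim\ \sig\ \lesssim\ 1.1\times10^{-11}~{\rm pb}\ .
\label{band}
\end{equation}

\begin{table}[t]\begin{center}
\begin{tabular}{|c|ccc|}\hline
$N_\mu$&$|\mu|/M$&$M$ (TeV)&$\sig$ ($10^{-12}$ pb)\\\hline
1&0.056 -- 0.107&10.3 -- 19.6&1.9 -- 4.2\\
2&0.088 -- 0.156&7.0 -- 12.5&5.1 -- 10.6\\\hline
\end{tabular}\end{center}
\caption{Leading-order predictions for the two values of $N_\mu$ in (\ref{class}).}
\label{results}
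\end{table}

The whole band lies at least a factor of three below the LZ limit. The case $N_\mu=2$ is almost entirely above the discovery level of the neutrino fog. The case $N_\mu=1$ lies between the discovery and exclusion levels. Electroweak loops, which by themselves give $\sig\lesssim10^{-12}$~pb \cite{loops}, are not included. Their interference may shift the lower end of (\ref{band}) appreciably.

Gamma-ray line searches, which have begun to probe the thermal Higgsino \cite{hess}, offer an independent test. The neutral Higgsinos are split here by about a GeV, so inelastic scattering cannot account for the high-energy recoil reported in Ref.~\cite{lzevent}.

\section{Models with a stable vacuum}
\label{stable}

The conditions (\ref{class}) are only necessary. We now show that $N_\mu=1$ is realised. Consider the charges $p_\alpha=\bar c_\alpha-\frac13+\kappa_0Y_\alpha$, with $\bar c_\alpha$ as in Table~\ref{model}. They have $N_t=0$ and $N_b=N_\tau=N_\mu=1$ for any $\kappa_0$.

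\begin{table}[t]\begin{center}
\begin{tabular}{|c|ccccccc|}\hline
&$Q_L$&$u_R$&$d_R$&$L_L$&$e_R$&$H_u$&$H_d$\\\hline
$\bar c_\alpha$&1/30&1/30&37/30&37/30&1/30&14/15&11/15\\
$p_\alpha$ for $\kappa_0=9/5$&0&$-3/2$&3/2&0&3/2&3/2&$-1/2$\\\hline
\end{tabular}\end{center}
\caption{The models of Section~\ref{stable}. Entries refer to left-handed superfields, so that $Y_{u_R}=-2/3$.}
\label{model}
\end{table}

The MSSM fields contribute $(0,1,1)$ to the mixed anomalies $2\,{\rm Tr}(p\,T^2)$ with $SU(3)$, $SU(2)$ and $U(1)_Y$. Add a pair of colour triplets $D$, $\bar D$ of hypercharge $\mp1/3$, made superheavy by the coupling $CD\bar D$. The anomalies become $(1,1,5/3)$. These have the ratios required by the Green-Schwarz mechanism \cite{ibanez}, and the sign needed for $C$ to cancel the Fayet-Iliopoulos term. The anomaly ${\rm Tr}(Yp^2)$ vanishes for $p_D-p_{\bar D}=\kappa_0+\frac15$. The gravitational and cubic anomalies depend on standard model singlets, which we do not specify.

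Up to hypercharge, $p$ equals $-\frac32(B-L)$ plus one unit for $H_d$. Operators with odd $B-L$ have half-integer charge and cannot be neutralised by powers of $C$. The neutralino is therefore stable, by the mechanism of Ref.~\cite{dreiner}.

The running masses are
\begin{equation}
m_\alpha^2=\bar c_\alpha+\Gamma_\alpha-\tfrac16k_\alpha J+\kappa Y_\alpha\ ,\qquad
\kappa(s)=\kappa_0r_1-\tfrac1{55}(1-r_1)\ .
\label{mass}
\end{equation}
Take any $z_0$ and $\beta$ in the ranges (\ref{z0}) and (\ref{tb}), with $\mu$ given by (\ref{mu}). There is then a unique $\kappa_0$ for which (\ref{ewsb}) holds. This is the usual tuning of the electroweak scale. At $s_0$ one has $m_A^2<0.89$, $\hat m_2^2<0.06$ and $\hat m_2^2=\cB^2\mu^2/\hat m_1^2>4.4\mu^2$, so $0.01<m_{H_u}^2<0.06$. It follows that
\begin{equation}
0.59\le\kappa(s_0)\le0.94\ ,\quad\kappa_0\le1.94\ ,\quad|\mu(s)|\le0.115\ ,\quad
M\le\tfrac43\MS\ ,\quad\Delta<10^{-4}\ .
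\label{ranges}
\end{equation}
For these values of $\tan\beta$ we also have $\lambda_b,\lambda_\tau\le0.08$.

For example, the half-integer charges of Table~\ref{model} with $z_0=1.24$ give $m_{H_u}^2=0.0268$ and $m_{H_d}^2=0.7130$. Then $|\mu|=0.077$ and $\tan\beta=4.7$, inside (\ref{tb}). The gaugino mass is $M=14.3$~TeV, the stops are at 12 and 22~TeV, $m_A=12$~TeV and $\sig=2.7\times10^{-12}$~pb.

To prove (\ref{crit}) we complete squares twice. The first time we show that $V$ can be negative only for small fields and low scales. The second time we bound $V$ in that region.

\subsection{Large fields}

Suppose that real numbers $a_\alpha$ satisfy $\cA_{\alpha\beta\gamma}=a_\alpha+a_\beta+a_\gamma$ for every Yukawa coupling. With $W_\alpha=\partial W/\partial\phi_\alpha$, the full potential can be written as
\begin{equation}
V=\sum_\alpha|W_\alpha-a_\alpha\phi_\alpha^*|^2+\sum_\alpha(m_\alpha^2-a_\alpha^2)|\phi_\alpha|^2
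-2\mu(\cB-a_{H_u}-a_{H_d})\,{\rm Re}(H_uH_d)+V_D\ .
\end{equation}
Let $\bar m_\alpha^2$ be (\ref{mass}) with $\kappa$ replaced by $4.2x$. The difference contributes $(\kappa-4.2x)D_Y$ to $V$, where $D_Y=\sum Y_\alpha|\phi_\alpha|^2$. Since $V_D\ge\frac12g'^2D_Y^2$, we obtain
\begin{equation}
V\ge\sum_\alpha P_\alpha|\phi_\alpha|^2-2\rho\,|H_u||H_d|-\frac{(\kappa-4.2x)^2}{2g'^2}\ ,
\label{large}
\end{equation}
where $P_\alpha=\bar m_\alpha^2-a_\alpha^2$ and $\rho=|\mu(\cB-a_{H_u}-a_{H_d})|$. This is why the negative masses are harmless: they are proportional to hypercharge, and so they cost only a constant.

We choose
\begin{align}
a_{Q_{Li}}&=0.15+5.1x-\tfrac16k_{Q_{Li}}z\ ,& a_{L_L}&=1.1-0.4x\ ,\nonumber\\
a_{u_{Ri}}&=2.5x-\tfrac16k_{u_{Ri}}z\ ,& a_{e_R}&=0.15+3.4x\ ,\nonumber\\
a_{d_R}&=1.1+\tfrac{97}{30}x-\tfrac43x_1\ ,& a_{H_d}&=0.75+3x_2+\tfrac95x_1-3x\ ,\nonumber\\
a_{H_u}&=0.85+U-\tfrac{34}{15}x-\tfrac12z\ .
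\end{align}
These reproduce all the trilinear terms in (\ref{sol}), whatever the flavour mixing. Since $x_1\ge x/3.88$, we have $0<a_{d_R}\le1.1+2.89x$, and we use this upper bound in $P_{d_R}$. Also,
\begin{equation}
\rho\le0.115\,\bigl(0.5548+\tfrac{79}{15}x-3x_2-\tfrac{31}{15}x_1\bigr)\ ,
\end{equation}
and the right-hand side increases with $x$.

The dependence on $z$ is given by $\partial P_\alpha/\partial z=-\frac16k_\alpha(2+G-2z-2a_\alpha)$. For $u_{R3}$ and $H_u$ this is negative when $0\le z\le4.2x$, as follows from $0\le U\le3.87x$ and $x\le0.3$. For these two fields it is enough to take $z=4.2x$. The first two generations of $u_R$ correspond to $z=0$ and are then covered. The resulting values are listed in Table~\ref{slack}.

\begin{table}[t]\begin{center}
\begin{tabular}{|c|ccccccc|c|}\hline
$x$&$P_{e_R}$&$P_{L_L}$&$P_{d_R}$&$P_{Q_{L1,2}}$&$P_{u_{R3}}$&$P_{H_u}$&$P_{H_d}$&$\rho$\\\hline
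0&0.0108&0.023&0.023&0.0108&0.033&0.210&0.170&0.064\\
0.1&0.315&0.131&0.068&0.490&0.067&0.425&0.183&0.088\\
0.2&0.311&0.119&0.098&0.509&0.134&0.463&0.291&0.131\\
0.3&0.062&0.058&0.119&0.125&0.283&0.204&0.360&0.181\\\hline
\end{tabular}\end{center}
\caption{Lower bounds on $P_\alpha$ and upper bounds on $\rho$.}
\label{slack}
\end{table}

We claim that the quadratic form in (\ref{large}) is at least $\omega|\phi|^2$, with
\begin{equation}
\omega=0.01\ \mbox{ for }\ 0\le x\le0.2\ ,\qquad\omega=0.05\ \mbox{ for }\ 0.2\le x\le0.3\ .
\label{omega}
\end{equation}
To interpolate we use an elementary fact. If $d^2P/dx^2\le c$ with $c\ge0$ on an interval of length $0.1$, then $P$ falls at most $c/800$ below its smaller end value.

The functions $P_{e_R}$, $P_{L_L}$, $P_{d_R}$ and $P_{Q_{L1,2}}$ are concave. For the squarks this is because $2.89^2$ and $5.1^2$ exceed the coefficient 8 in $\Gamma_3$. For these fields (\ref{omega}) can be read from the table.

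For the third squark doublet,
\begin{equation}
P_{Q_{L3}}=P_{Q_{L1}}-\tfrac16z\bigl(q-\tfrac56z\bigr)\ ,\qquad q=2+G-2a_{Q_{L1}}\ ,
\label{q3}
\end{equation}
where $q$ decreases from $1.7$ as $x$ grows. For $x\le0.2$ the subtracted term is at most $1.19x$, while concavity gives $P_{Q_{L1}}\ge0.0108+2.4x$. For $x\ge0.2$ it is at most $q^2/20<0.063$, which leaves $P_{Q_{L3}}>0.06$.

For the right-handed stop,
\begin{equation}
P_{u_{R3}}\ge\tfrac1{30}-\tfrac4{15}x+5.203x^2-1.4\,xU+\tfrac49\Gamma_1\ .
\end{equation}
The last two terms are concave. Thus $c=10.41$, and the loss is below $0.014$.

For the Higgses we need $P_{H_u},P_{H_d}>\omega$ and $(P_{H_u}-\omega)(P_{H_d}-\omega)\ge\rho^2$. At $z=4.2x$ both $\bar m^2_{H}$ are concave and both $a_H$ are positive. On the first interval $\bar m_{H_u}^2\ge0.877$, $\bar m_{H_d}^2\ge0.733$ and $a_{H_u}\le0.85$. Also $a_{H_d}\le0.8$, as one sees from its tangent at $x=0.05$. On the other two intervals we use $d^2P/dx^2\le2a\,|d^2a/dx^2|$. For both Higgses $a\le0.757$ and $|d^2a/dx^2|\le13.4$ when $x\ge0.1$, while $a\le0.607$ and $|d^2a/dx^2|\le5.6$ when $x\ge0.2$. The losses are below $0.026$ and $0.009$. This gives the bounds
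\begin{center}
\begin{tabular}{c|cccc}
$x$&$P_{H_u}\ge$&$P_{H_d}\ge$&$(P_{H_u}-\omega)(P_{H_d}-\omega)\ge$&$\rho^2\le$\\\hline
$[0,0.1]$&0.154&0.093&0.0119&0.0078\\
$[0.1,0.2]$&0.399&0.157&0.0571&0.0172\\
$[0.2,0.3]$&0.195&0.282&0.0336&0.0328
\end{tabular}
\end{center}
and completes the proof of (\ref{omega}).

Now suppose that $V(\phi;Q)<0$ for a pair $(\phi,Q)$ admitted in (\ref{crit}). At all scales $g'^2\ge0.134$ and $|\kappa-4.2x|\le1.94$, so (\ref{large}) gives $|\phi|<37.5$. Hence $Q\le50\,\MS$, which means $x\ge0.227$. In that range $\omega=0.05$ and $|\kappa-4.2x|\le0.67$. Applying (\ref{large}) again gives $|\phi|<5.8$, so $Q\le7.8\,\MS$ and $x\ge\frac14$. The Higgs part of the quadratic form is moreover at least $(P_{H_d}-\rho^2/P_{H_u})|H_d|^2\ge0.113\,|H_d|^2$. The potential can thus be negative only when
\begin{equation}
\tfrac14\le x\le0.3\ ,\qquad0.59\le\kappa\le1\ ,\qquad|\phi|<5.8\ ,\qquad|H_d|<3.9\ .
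\label{box}
\end{equation}

\subsection{Small fields}

In the region (\ref{box}), Eqs.~(\ref{sol}), (\ref{run}) and (\ref{mass}) give
\begin{equation}
\hat m_1^2\ge0.61\ ,\quad1.9\le\cB\le2.25\ ,\quad1.72\le\cA_t\le2.12\ ,\quad2.8\le3h\le4\ ,\quad\Sigma_t>0\ .
\label{box2}
\end{equation}

Choose the gauge $H_u^+=0$, and let $D_Z=\sum(T_3-s_W^2Q_{em})|\phi_\alpha|^2$. Then $V_D\ge\frac12g_Z^2D_Z^2\ge-2\Delta D_Z-2\Delta^2/g_Z^2$. Every field has $|T_3-s_W^2Q_{em}|\le\frac12$, and therefore
\begin{equation}
V_D\ge\Delta|H_u|^2-\Delta\sum_{\alpha\ne H_u}|\phi_\alpha|^2-\frac{2\Delta^2}{g_Z^2}\ .
\end{equation}
Absorb the antisymmetric tensor into $H_d$, so that $H_uH_d$ is a sum over components. The quadratic Higgs terms become $\hat m_1^2|\eta|^2+{\cal D}|H_u|^2$, with
\begin{equation}
\eta=H_d-\frac{\cB\mu}{\hat m_1^2}H_u^*\ ,\qquad{\cal D}=\hat m_2^2-\frac{\cB^2\mu^2}{\hat m_1^2}\ .
\end{equation}

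By (\ref{ewsb}), ${\cal D}(s_0)=0$. The RGEs and (\ref{box2}) give $dm_{H_u}^2/ds\le-2.8\times1.72^2+2.1<-6$. They also bound the logarithmic derivatives of $\mu$, $\cB$ and $\hat m_1^2$ by $0.6$, $4.5$ and $6.4$ in absolute value. Since $\cB^2\mu^2/\hat m_1^2\le0.11$, the other terms in $d{\cal D}/ds$ add up to less than 2. Hence ${\cal D}\ge0$ for $Q\ge\MS$ in this region.

Let $W_u$ be the up-type Yukawa superpotential and $\Phi=\partial W_u/\partial H_u$. Apart from the mass term already counted, the F-term of $H_u$ is
\begin{equation}
|\Phi|^2+2\mu\,{\rm Re}(\eta^\dagger\Phi)+2\epsilon\,{\rm Re}\,W_u\ ,\qquad
\epsilon=\frac{\cB\mu^2}{\hat m_1^2}\in[0,0.05]\ .
\end{equation}
The first two terms combine with $\hat m_1^2|\eta|^2$ into a non-negative quantity, because $\hat m_1^2>\mu^2$. The third replaces $\cA_u$ by $\cA_u-\epsilon$. In the F-term of $H_d$ we drop the quartic part and keep the cubic one.

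For each sfermion $f$ we use $|W_f|^2\ge2w_f{\rm Re}(fW_f)-w_f^2|f|^2$, with
\begin{gather}
w_{Q_{Li}}=0.7+3x-\tfrac16k_{Q_{Li}}z\ ,\qquad
w_{u_{Ri}}=0.3+G-3x-\tfrac16(3+k_{u_{Ri}})z-\epsilon\ ,\nonumber\\
w_{d_R}=1.4\ ,\qquad w_{L_L}=w_{e_R}=0\ .
\end{gather}
This cancels all the up-type cubic terms. The remaining trilinear coefficients are at most $1.05$ for down squarks and $2.55$ for sleptons. Writing $R_f=m_f^2-\Delta-w_f^2$, we arrive at
\begin{equation}
V+\frac{2\Delta^2}{g_Z^2}\ge\sum_fR_f|f|^2-2\xi_d\,|Q_L||d_R|-2\xi_e\,|L_L||e_R|\ ,
\label{small}
\end{equation}
where the norms include all generations. By (\ref{box}),
\begin{equation}
\xi_d=\lambda_b\bigl(1.05|H_d|+|\mu||H_u|\bigr)<0.39\ ,\qquad
\xi_e=\lambda_\tau\bigl(2.55|H_d|+|\mu||H_u|\bigr)<0.85\ .
\end{equation}

It remains to bound the $R_f$. The row $x=0.25$ of Table~\ref{functions} gives $R_{d_R}>1.31$, $R_{L_L}>1.11$ and $R_{e_R}>0.75$. At $\kappa=0.59$, $R_{Q_{L1,2}}$ is concave in $x$, with end values above $0.217$ and $0.276$. Eq.~(\ref{q3}) holds with $w$ in place of $a$, and now $q\le0.91$. Thus $R_{Q_{Li}}>0.17$ for all generations.

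For $u_{R3}$ we may set $\kappa=1$ and $\epsilon=0$, since $0.38<w_{u_{R3}}+\epsilon<0.7$. At fixed $z/x$, the derivative of $R_{u_{R3}}$ with respect to $x$ is at least $9.33-8.30-0.70>0$. The three numbers come from $\Gamma_3$, $J/3$ and $w_{u_{R3}}^2$. It is therefore enough to take $x=\frac14$. There $R_{u_{R3}}$ is concave in $z$, and it exceeds $0.03$ at $z=0.8$ and $0.10$ at $z=1.05$. For the other two generations,
\begin{equation}
R_{u_{R1,2}}-R_{u_{R3}}=\tfrac13z\bigl(2+G-\tfrac43z-2w_{u_{R3}}\bigr)>0\ .
\end{equation}

All the $R_f$ are thus positive. Moreover $0.17\times1.31>0.39^2$ and $1.11\times0.75>0.85^2$, so the right-hand side of (\ref{small}) is non-negative. Since $g_Z$ increases with $Q$,
\begin{equation}
V(\phi;Q)\ge-\frac{2\Delta^2}{g_Z^2(Q)}\ge V_{\rm real}\ .
\end{equation}
This proves (\ref{crit}) throughout the ranges (\ref{z0}) and (\ref{tb}). Every cross section in the first row of Table~\ref{results} is therefore attained by a model with a stable vacuum.

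\section{Conclusions}
\label{concl}

We have analysed thermal Higgsino dark matter in dilaton-dominated orbifolds with an anomalous $U(1)$ and a renormalizable top Yukawa coupling. Electroweak breaking and vacuum stability force the operator $H_uH_d$ to come with one or two powers of the Fayet-Iliopoulos field. This integer fixes the $B$ term and the sign of $\mu$. Together with the Higgs mass it also fixes the gaugino masses, and the cross section falls in the band (\ref{band}). For one power we have given explicit charges and proved stability along all directions in field space. For two powers we have only necessary conditions, and the existence of a stable model remains open.

The stability proof refers to the renormalizable tree-level potential with one-loop running, the approximation on which the standard constraints are based \cite{clm}. The band is a leading-order result and relies on the estimate (\ref{tb}). As in Ref.~\cite{ckm}, the Goldstino direction and the thermal history are assumed. Stabilising the dilaton would require corrections to its K\"ahler potential \cite{grs}, which could modify (\ref{bc}). The flavour hierarchies and the suppression of dimension-five proton decay are left to other selection rules. Finally, the charges of Table~\ref{model} were not derived from a compactification, and it would be interesting to look for them in explicit orbifold models.

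\end{document}
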